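\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Gc}{\Gamma^{(c)}}
\newcommand{\Gs}{\Gamma^{(s)}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Conservativeness of jump-diffusions by level sets]
{On the conservativeness of symmetric jump-diffusions: a proof by level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the volume test of Masamune, Uemura and Wang for the
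conservativeness of a symmetric jump-diffusion. Testing the resolvent equation
with one positive part shows that, for an explosive process, certain level sets
inside the ball of radius $r$ double in measure each time the level is lowered by
a constant multiple of $r^{-2}$. The same inequality gives Grigor'yan's integral
test, which was recently extended to this setting by Ding, Huang, Liu and Zhou.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}\label{sec:intro}

We work on a metric space $(X,d)$ whose open balls $B(x,r)$ are relatively compact,
equipped with a Radon measure $m$ of full support. Fix $x_0\in X$ and put
\[
\rho(x)=d(x_0,x),\qquad V(r)=m(\{\rho\le r\}).
\]
Consider a regular symmetric Dirichlet form $(\cE,\cF)$ on $L^2(X;m)$. We write
$C_0(X)$ for the compactly supported continuous functions, and $\cF_{\rm loc}$ for
the functions which coincide a.e.\ with a member of $\cF$ on each relatively compact
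open set. Following J.\ Masamune, T.\ Uemura and J.\ Wang \cite{MUW}, we impose two
groups of conditions. The first group (A) concerns the Beurling--Deny decomposition:
\begin{itemize}
\item[(A-1)] the killing measure is zero;
\item[(A-2)] the energy measures of the strongly local part have densities
$\Gc(u,v)$ with respect to $m$;
\item[(A-3)] the symmetric jump measure has the form $J(dx,dy)=j(x,dy)\,m(dx)$.
\end{itemize}
Thus, for $u,v\in\cF$,
\begin{equation}\label{eq:form}
\cE(u,v)=\frac12\int\Gc(u,v)\,dm
+\iint\bigl(u(x)-u(y)\bigr)\bigl(v(x)-v(y)\bigr)\,J(dx,dy).
\end{equation}
If $m(N)=0$, then $J(N\times X)=J(X\times N)=0$ by (A-3), so any Borel versions of
$u$ and $v$ may be used here. We abbreviate $\Gc[u]=\Gc(u,u)$ and $\cE[u]=\cE(u,u)$.
The second group (M) ties the form to the distance. For some positive constants
$M_c$ and $M_j$,
\begin{itemize}
\item[(M-1)] $\rho\in\cF_{\rm loc}$;
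\item[(M-2)] $\Gc[\rho]\le M_c$ a.e.;
\item[(M-3)] $\int\bigl(1\wedge d(x,y)^2\bigr)\,j(x,dy)\le M_j$ for a.e.\ $x$.
\end{itemize}
The conditions in \cite{MUW} involve the distance from an arbitrary compact set;
we need only the set $\{x_0\}$. Both (A) and (M) are in force from now on, and
$M=M_c+M_j$.

\medskip

The form is \emph{conservative} when its semigroup satisfies $T_t1=1$ a.e.\ for all
$t>0$. Volume tests for this property go back to M.P.\ Gaffney \cite{Ga}. The sharp
test on manifolds is due to A.\ Grigor'yan \cite{Gr}. It was carried over to strongly
local forms by K.-Th.\ Sturm \cite{Stu} and to graphs by M.\ Folz \cite{Fo}; see also
\cite{Hu,HKS,GHHS}. General forms with jumps were studied in \cite{MU,GHM,MUW,Sh}.
Our aim is a simple proof of the main theorem of \cite{MUW}.

\begin{theorem}[{\cite[Theorem 1.1]{MUW}}]\label{thm:main}
The form $(\cE,\cF)$ is conservative whenever
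\begin{equation}\label{eq:rlogr}
\liminf_{r\to\infty}\frac{\ln V(r)}{r\ln r}<\infty .
\end{equation}
\end{theorem}

The proof in \cite{MUW} removes the long jumps by a perturbation theorem, establishes
a derivation formula, and then applies the weighted heat equation estimates of
E.B.\ Davies \cite{Da}. The simplest earlier proof known to us, and the closest to
ours, is that of Y.\ Ding, X.\ Huang, S.\ Liu and C.\ Zhou \cite{DHLZ}, who work with
truncations of an integrable resolvent. They too begin by removing the long jumps.
They then prove a capacitary estimate by means of equilibrium potentials, combine it
with a logarithmic test function and a weighted Cauchy--Schwarz inequality, and
average over the radii.

Our proof also uses the resolvent, but needs none of these steps. Let $U$ be the
$1$-resolvent of the constant function $1$, and let $\psi$ be a linear cut-off
function for $B(x_0,r)$ whose height is slightly above the essential infimum of $U$.
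We test the resolvent equation with an approximation of $(\psi-U-t)_+$. The diffusion
and the short jumps are estimated by $a(b-a)\le b^2/4$. The long jumps are absorbed,
because the test function lives where $U$ is almost minimal. If the form is not
conservative, it follows that $m(\{\psi-U\ge t\})$ at least doubles when $t$ is
lowered by $C/r^2$. Hence $\ln V(r)$ grows at least like $r^2$.

\medskip

With a different cut-off function, the same inequality gives the sharp test.

\begin{theorem}[{cf.\ \cite[Corollary 1.2]{DHLZ}}]\label{thm:integral}
The form $(\cE,\cF)$ is conservative whenever
\begin{equation}\label{eq:integral}
\int_1^\infty\frac{r\,dr}{\ln(e+V(r))}=\infty .
\end{equation}
\end{theorem}

Neither statement is new, and \cite{DHLZ} contains a finer test in terms of
capacities, which we do not treat. Our contribution is the proof. Its ingredients have
classical sources. Testing with positive parts and iterating over levels is the method
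of E.\ De Giorgi and G.\ Stampacchia, see \cite{Sta}. Detecting explosion near the
extremal values of a bounded solution is the idea of the weak maximum principle at
infinity; see S.\ Pigola, M.\ Rigoli and A.G.\ Setti \cite{PRS}, where that principle
is also derived from volume growth on manifolds. The separation of short and long
jumps is used in \cite{MU,GHM}. The summation in the proof of
Theorem~\ref{thm:integral} is a dyadic analogue of the rearrangement estimates of
G.\ Talenti \cite{Ta}.

\medskip

The level set inequality is proved in Section~\ref{sec:prelim}, and
Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from it. The remaining sections
are not needed for that theorem. Section~\ref{sec:integral} proves
Theorem~\ref{thm:integral}. Section~\ref{sec:example} gives an example and, for
completeness, a proof of the recurrence test of \cite{MUW}.

\section{Preliminaries: the Level Set Inequality}\label{sec:prelim}

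We first recall some standard facts. The densities $\Gc$ are symmetric, bilinear,
nonnegative definite and strongly local. For $u,w\in\cF$ and $t\ge0$, we have
$(w-t)_+\in\cF$ and
\begin{equation}\label{eq:trunc}
\Gc\bigl(u,(w-t)_+\bigr)=\I_{\{w>t\}}\,\Gc(u,w)\quad\text{a.e.};
\end{equation}
see \cite[Section 3.2]{FOT} and \cite[Section 4]{Stu}. For $\psi\in\cF$, the
\emph{short range energy density}
\[
\Gs[\psi](x)=\Gc[\psi](x)+\int_{d(x,y)\le1}\bigl(\psi(x)-\psi(y)\bigr)^2\,j(x,dy)
\]
is integrable by \eqref{eq:form}. Our cut-off functions are built from the cones
$h_r=(r-\rho)_+$, $r>0$, which satisfy
\begin{equation}\label{eq:cone}
h_r\in\cF\cap C_0(X),\qquad \Gs[h_r]\le M\,\I_{B(x_0,r+1)} .
\end{equation}
Indeed, regularity provides $\eta\in\cF\cap C_0(X)$ with $0\le\eta\le1$ and $\eta=1$
on $B(x_0,r)$, and (M-1) provides $w\in\cF$ equal to $\rho$ near $\supp\eta$. Then
$h_r=(r\eta-|w|)_+\in\cF$, and $\Gc[h_r]=\I_{B(x_0,r)}\Gc[\rho]$ by \eqref{eq:trunc}
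and strong locality. Since $h_r$ is $1$-Lipschitz and vanishes off $B(x_0,r)$, the
bound follows from (M-2) and (M-3).

Let $G_1=\int_0^\infty e^{-t}T_t\,dt$ and $u_n=G_1\I_{B(x_0,n)}$. Then $u_n\in\cF$,
$0\le u_n\le1$, and
\begin{equation}\label{eq:resolvent}
\cE(u_n,v)=\int\bigl(\I_{B(x_0,n)}-u_n\bigr)\,v\,dm\qquad\text{for all }v\in\cF;
\end{equation}
see \cite[Sections 1.3 and 1.4]{FOT}. The functions $u_n$ increase to $U=G_11$. Put
\[
c=\essinf_X U\in[0,1].
\]
As $T_t1$ is at most $1$ and nonincreasing in $t$, we have $1-U\ge e^{-t}(1-T_t1)$
for every $t>0$. So $c<1$ if the form is not conservative.

\begin{lemma}\label{lem:level}
Suppose that $c<1$, and fix $\theta\in(c,1)$ so close to $c$ that
\[
\kappa:=1-\theta-2M(\theta-c)>0 .
\]
Let $\psi\in\cF\cap C_0(X)$ with $0\le\psi\le\theta$, and put $D(t)=\{\psi-U\ge t\}$.
Then
\begin{equation}\label{eq:level}
\kappa\,\tau\,m\bigl(D(t+\tau)\bigr)\le\int_{D(t)}\Gs[\psi]\,dm
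\qquad\text{for all }t,\tau>0 .
\end{equation}
\end{lemma}

\begin{proof}
Take $n$ so large that $\supp\psi\subset B(x_0,n)$, and set
\[
v_n=(\psi-u_n-t)_+\in\cF,\qquad D_n=\{v_n>0\}.
\]
Then $0\le v_n\le\psi$, and $u_n<\theta$ on $D_n$. Hence \eqref{eq:resolvent} gives
\begin{equation}\label{eq:test}
(1-\theta)\int v_n\,dm\le\cE(u_n,v_n).
\end{equation}
We bound the right side part by part.

\emph{The diffusion.} By \eqref{eq:trunc} and $\Gc[u_n-\psi/2]\ge0$,
\[
\Gc(u_n,v_n)=\I_{D_n}\Gc(u_n,\psi-u_n)\le\tfrac14\,\I_{D_n}\Gc[\psi].
\]

\emph{The jumps with $d(x,y)\le1$.} Write $a=u_n(x)-u_n(y)$ and $b=\psi(x)-\psi(y)$.
The map $s\mapsto(s-t)_+$ is nondecreasing and $1$-Lipschitz, so
$v_n(x)-v_n(y)=\lambda(b-a)$ for some $\lambda\in[0,1]$. This difference is zero
unless $x$ or $y$ lies in $D_n$. Since $a(b-a)\le b^2/4$,
\[
\bigl(u_n(x)-u_n(y)\bigr)\bigl(v_n(x)-v_n(y)\bigr)
\le\tfrac14\bigl(\I_{D_n}(x)+\I_{D_n}(y)\bigr)\bigl(\psi(x)-\psi(y)\bigr)^2 .
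\]
By the symmetry of $J$, the diffusion and these jumps together contribute at most
$\int_{D_n}\Gs[\psi]\,dm$ to $\cE(u_n,v_n)$.

\emph{The jumps with $d(x,y)>1$.} By (M-3), $j(x,\{y:d(x,y)>1\})\le M$ for a.e.\ $x$.
Thus $\psi(x)$, and with it $v_n(x)$, is $J$-integrable over $\{d>1\}$. By symmetry,
these jumps contribute
\[
2\iint_{d>1}v_n(x)\bigl(u_n(x)-u_n(y)\bigr)\,dJ
\le2\iint_{d>1}v_n(x)\bigl(\theta-u_n(y)\bigr)\,dJ .
\]

Insert these bounds in \eqref{eq:test} and let $n\to\infty$. The functions $v_n$
decrease to $v=(\psi-U-t)_+$, and the sets $D_n$ decrease to a subset of $D(t)$.
By dominated convergence,
\[
(1-\theta)\int v\,dm\le\int_{D(t)}\Gs[\psi]\,dm
+2\iint_{d>1}v(x)\bigl(\theta-U(y)\bigr)\,dJ .
\]
Because $U\ge c$, the last term is at most $2M(\theta-c)\int v\,dm$. Therefore
$\kappa\int v\,dm\le\int_{D(t)}\Gs[\psi]\,dm$. It remains to note that $v\ge\tau$ on
$D(t+\tau)$.
\end{proof}

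\section{Proof of Theorem \ref{thm:main}: the Conservation Property}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the form is not conservative. Then $c<1$, and we take $\theta$ and
$\kappa$ from Lemma~\ref{lem:level}. Since $\theta>c$, there are $\delta>0$ and a
bounded Borel set $E$ such that
\begin{equation}\label{eq:E}
m(E)>0,\qquad U\le\theta-3\delta\quad\text{on }E .
\end{equation}
Apply the lemma to $\psi=\theta h_r/r=\theta(1-\rho/r)_+$ and $\tau=2M/(\kappa r^2)$.
By \eqref{eq:cone} we have $\Gs[\psi]\le M/r^2$, so \eqref{eq:level} yields
\[
m\bigl(D(t)\bigr)\ge2\,m\bigl(D(t+\tau)\bigr)\qquad\text{for all }t>0 .
\]
Now $D(\delta)\subset B(x_0,r)$, and $E\subset D(2\delta)$ for all large $r$.
Iterating $\lfloor\delta/\tau\rfloor$ times, we obtain for such $r$
\[
V(r)\ge m\bigl(D(\delta)\bigr)\ge2^{\lfloor\delta/\tau\rfloor}\,m\bigl(D(2\delta)\bigr)
\ge2^{\lfloor\delta\kappa r^2/(2M)\rfloor}\,m(E).
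\]
Hence $\liminf_{r\to\infty}r^{-2}\ln V(r)>0$, which contradicts \eqref{eq:rlogr}.
\end{proof}

\section{Proof of Theorem \ref{thm:integral}: the Integral Test}\label{sec:integral}

We now replace the single cone by a sum of cones, and add up the drops in level which
the successive doublings require.

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Suppose that the form is not conservative. Take $\theta$, $\kappa$, $\delta$ and $E$
as in Section~\ref{sec:main}, and put $\mu=m(E)$. For integers $i,n\ge1$, define
\[
L_i=\sum_{k\ge0}\Bigl(2\wedge\frac{V(i+1)}{2^k\mu}\Bigr),\qquad
S_n=\sum_{i=1}^n\frac{i}{L_i},\qquad
\psi=\frac{\theta}{S_n}\sum_{i=1}^n\frac{h_i}{L_i}.
\]
Since $0<L_i\le4+2\log_2(1+V(i+1)/\mu)$, condition \eqref{eq:integral} and the
monotonicity of $V$ give $S_n\to\infty$. It follows that
$\sum_{i\le n}L_i^{-1}=o(S_n)$. Moreover,
\[
0\le\psi\le\theta,\qquad
\theta-\psi\le\frac{\theta\rho}{S_n}\sum_{i=1}^n\frac1{L_i}.
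\]
So by \eqref{eq:E}, the sets $D(t)=\{\psi-U\ge t\}$ satisfy $E\subset D(2\delta)$ for
all large $n$. Fix such an $n$. The triangle inequality for $\Gs[\,\cdot\,]^{1/2}$ and
\eqref{eq:cone} show that, for every Borel set $D$,
\begin{equation}\label{eq:sum}
\int_D\Gs[\psi]\,dm\le\frac{M}{S_n^2}\sum_{i,l=1}^n
\frac{m(D)\wedge V((i\wedge l)+1)}{L_iL_l}.
\end{equation}

For $k\ge0$, let $t_k=\sup\{t>0:m(D(t))\ge2^k\mu\}$, where $\sup\emptyset=0$.
This sequence is nonincreasing, $2\delta\le t_0\le\theta$, and $t_k=0$ once
$2^k\mu>V(n)$. If $t_{k+1}<t<t+\tau<t_k$, then $m(D(t))<2^{k+1}\mu$ and
$m(D(t+\tau))\ge2^k\mu$. Combining \eqref{eq:level} with \eqref{eq:sum}, dividing by
$2^k\mu$ and letting $\tau\uparrow t_k-t_{k+1}$, we get
\[
\kappa\,(t_k-t_{k+1})\le\frac{M}{S_n^2}\sum_{i,l=1}^n\frac1{L_iL_l}
\Bigl(2\wedge\frac{V((i\wedge l)+1)}{2^k\mu}\Bigr).
\]
This also holds, trivially, when $t_k=t_{k+1}$. Summation over $k$ gives
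\[
2\kappa\delta\le\frac{M}{S_n^2}\sum_{i,l=1}^n\frac{L_{i\wedge l}}{L_iL_l}
=\frac{M}{S_n^2}\sum_{i=1}^n\frac{2i-1}{L_i}\le\frac{2M}{S_n},
\]
which is impossible for large $n$.
\end{proof}

\section{An Example and a Remark on the Recurrence}\label{sec:example}

The first item below shows that the exponent $2$ found in Section~\ref{sec:main}
cannot be raised. The second concerns the other test proved in \cite{MUW}.

\begin{example}
Let $X=\R$, $x_0=0$ and $m(dx)=e^{|x|^\beta}dx$ with $\beta>0$. For $0<\alpha<2$ and
$b\ge0$, let $(\cE,\cF)$ be the closure of
\[
\cE[u]=\frac12\int|u'|^2\,dm
+b\iint\bigl(u(x)-u(y)\bigr)^2\,
\frac{e^{|x|^\beta}\wedge e^{|y|^\beta}}{|x-y|^{1+\alpha}}\,dx\,dy,
\]
defined on compactly supported Lipschitz functions. Here
$j(x,dy)\le b|x-y|^{-1-\alpha}dy$, conditions (A) and (M) hold, and
$\ln V(r)\sim r^\beta$. Conservativeness follows from Theorem~\ref{thm:main} when
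$\beta\le1$, from its proof when $\beta<2$, and from Theorem~\ref{thm:integral} when
$\beta\le2$. If $b=0$ and $\beta>2$, the diffusion explodes by Feller's test, since
$\int_0^\infty e^{-x^\beta}\int_0^xe^{y^\beta}dy\,dx<\infty$.
\end{example}

\begin{remark}
Let $X^{(c)}$ and $X^{(j)}$ be the sets on which $\Gc$ and $j(x,\cdot)$, respectively,
do not vanish. Let $V^{(c)}(r)$ and $V^{(j)}(r)$ be the measures of their
intersections with $\{\rho\le r\}$, and let
$\omega(r)=\sup_{x\in X^{(j)}}\int(d(x,y)\wedge r)^2\,j(x,dy)$. By
\cite[Theorem 1.2]{MUW}, the form is recurrent if
\[
\liminf_{r\to\infty}r^{-2}\bigl[V^{(c)}(r)+V^{(j)}(r)\,\omega(r)\bigr]<\infty .
\]
The cut-off argument given there is already short, and we only restate it with our
cones. The function $\chi_r=h_r/r$ vanishes off $B(x_0,r)$ and satisfies
$|\chi_r(x)-\chi_r(y)|\le(d(x,y)\wedge r)/r$. Hence
\[
\cE[\chi_r]\le r^{-2}\bigl[M_cV^{(c)}(r)+2V^{(j)}(r)\,\omega(r)\bigr],
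\]
and so $\cE[\chi_{r_k}]\le C$ along a sequence $r_k\to\infty$. For fixed $s\ge1$ we
have $\cE(\chi_s,\chi_r)\to0$ as $r\to\infty$. Indeed, the local part is $O(1/r)$,
while the jump integrand tends to zero and is dominated by the $J$-integrable function
$(1\wedge d(x,y)^2)(\I_{B(x_0,s)}(x)+\I_{B(x_0,s)}(y))$. After passing to a
subsequence, we may assume that $|\cE(\chi_{r_i},\chi_{r_k})|\le1/k$ for $i<k$. The
averages $\varphi_n=n^{-1}\sum_{k\le n}\chi_{r_k}\in\cF$ then satisfy $\varphi_n\to1$
pointwise and $\cE[\varphi_n]\le(C+2)/n\to0$. The existence of such a sequence is
equivalent to recurrence by \cite[Theorem 1.6.3]{FOT}.
\end{remark}

\end{document}
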